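\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setenumerate{wide}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bk}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf Kernel Ridge Regression Inference\\ without Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

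\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Singh and Vijaykumar
that bootstrap confidence sets for kernel ridge regression (KRR) are valid,
sharp, and of nearly minimax size. Given the regressors, the estimation error
and its bootstrap are exact weighted sums with the same weights. Under
polynomial spectral decay, Chebyshev's inequality then finishes the proof.
Under exponential decay, it suffices to estimate a scalar characteristic
function. We also identify the loss of coverage due to bias. It shows that one
validity rate in the original statement is false for part of its stated range
of exponents. We prove that rate on the rest of the range, and every other
assertion in full.
\end{abstract}

\section{Introduction and related work}

\citet{SV}, hereafter SV, construct a confidence ball around the KRR estimator
in the norm of a reproducing kernel Hilbert space (RKHS). Its radius comes from
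a multiplier bootstrap. Their Theorem~1 states that the ball covers the
regression function, is not too large, and shrinks at nearly the minimax rate.
Since no regularity of eigenfunctions is assumed, the regressors may take
values in a general space.

Their proof, which is the only earlier one we know, runs through ten
appendices. It linearizes the estimator and, separately, the bootstrap. It
truncates the spectrum and couples each linearization to a Gaussian element,
using the Wasserstein central limit theorem of \citet{EMZ} and the conditional
Strassen theorem of \citet{MP}. It then converts couplings into coverage, using
Borell's inequality and the anti-concentration bound of \citet{GNSU}.

Our contribution is a proof that uses none of these tools. We condition on the
regressors, so that no linearization of the estimator is needed. We then work
with the squared norm of the error, a real quadratic polynomial in independent
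residuals, so that no coupling is needed. Under polynomial decay, this
polynomial and its critical value both concentrate at the same number, and two
moments suffice. Under exponential decay, we estimate its characteristic
function. The most advanced result we quote is Esseen's smoothing inequality on
the real line.

The argument also corrects the statement. Under exponential decay, with
undersmoothing parameter $\epsilon$, bias can reduce coverage by
$n^{-\epsilon}$ up to logarithms. The validity tolerance $O(n^{-\xi})$ asserted
by SV therefore fails when $\xi>\epsilon$. This is the only exception, and it
does not affect their conclusion that coverage is asymptotically nominal.

The individual techniques have precedents. Conditioning on regressors is
standard for the wild bootstrap \citep{Wu}, and our control of the design is a
second moment version of an argument of \citet{CDV}. Concentration of squared
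norms drives the coverage results of \citet{Freedman} and \citet{KVZ} in
Gaussian sequence models. SV themselves note this concentration, as an obstacle
to anti-concentration. Moving the linear part of an estimated quantile into the
statistic is a device from \citet{Hall}. Our Fourier comparison of Gaussian
balls follows \citet{GNSU}, who also show that a shift enters quadratically.
For the quadratic polynomial we use the iterated Lindeberg replacement of
\citet{Bergstrom} and the symmetrization of \citet{Gotze}, and we prove the
simple versions that we need.

Much finer bounds are known for centered balls with a nonrandom radius; see
\citet{BG}, \citet{NSSU}, and their references. Bootstrap approximations for
norms of sums appear in \citet{Pouzo} and \citet{FK}. Here we must handle bias,
fitted residuals, and a random radius together, with an error close to the
inverse of the effective sample size. \citet{YBP} and \citet{CCL} study a
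different problem, namely bands calibrated in $\sup$ norm, under further
assumptions on the kernel.

Section~\ref{sec:model} gives the setting. Section~\ref{sec:main} states the
theorem and derives it from three lemmas and two propositions, whose proofs are
in the appendices. Section~\ref{sec:discussion} discusses scope.

\section{Model and assumptions}\label{sec:model}

Write $\|\cdot\|_\op$, $\|\cdot\|_\HS$, and $\tr$ for the operator norm,
Hilbert--Schmidt norm, and trace. The operator $u\otimes u^*$ maps $f$ to
$\bk{u}{f}u$, and $\nu_s(\Gamma)$ is the $s$th largest eigenvalue of $\Gamma$.
Throughout, $g,g_1,g_2,\ldots$ are independent standard normal variables,
independent of everything else, and $\ii=\sqrt{-1}$.

Positive constants $c,C$, and those hidden in $\lesssim$, $\asymp$, and
$O(\cdot)$, may depend on the model, the level $\alpha$, and fixed tuning
constants and exponents. They do not depend on $n$ or on the sample. The letter
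$L$ stands for $(\log n)^C$. The values of $c,C,L$ may change at each
appearance. All bounds are asserted for sufficiently large $n$.

\subsection{Previous work: Estimator and bootstrap}

Let $H$ be a separable RKHS with measurable kernel $k$, and put
$k_x=k(x,\cdot)$. We observe $n$ i.i.d.\ copies of $(X,Y)$, where
$Y=f_0(X)+\ep$. As in SV,
\[
k(x,x)\le\kappa^2,\qquad \E(\ep|X)=0,\qquad |\ep|\le\bar\sigma,\qquad
\E(\ep^2|X)\ge\underline\sigma^2>0 .
\]
Let $T=\E(k_X\otimes k_X^*)$ and $\hat T=n^{-1}\sum_ik_{X_i}\otimes k_{X_i}^*$.
For $\lambda>0$, put $T_\lambda=T+\lambda I$ and
$\hat T_\lambda=\hat T+\lambda I$. The KRR estimator and its population
counterpart are
\[
\hat f=\hat T_\lambda^{-1}\frac1n\sum_iY_ik_{X_i},\qquad
f_\lambda=T_\lambda^{-1}Tf_0 .
\]

\begin{algorithm}[Confidence set of SV]
Fix $\alpha\in(0,1)$ and $\delta\ge0$.
\begin{enumerate}
\item With $\hat\ep_i=Y_i-\hat f(X_i)$ and $\bar g=n^{-1}\sum_ig_i$, form
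$\mathfrak B=n^{-1/2}\hat T_\lambda^{-1}\sum_i(g_i-\bar g)\hat\ep_ik_{X_i}$.
\item Let $\hat t_\alpha$ be the $(1-\alpha)$-quantile of $\|\mathfrak B\|$
given the data.
\item Report
$\hat C_\alpha=\{f\in H:\|f-\hat f\|\le(1+\delta)n^{-1/2}\hat t_\alpha\}$.
\end{enumerate}
\end{algorithm}

This is Algorithm~2 of SV in operator form, since the vector $(g_i-\bar g)$ has
law $\mathcal N(0,I-\mathbf 1\mathbf 1^\top/n)$.

\subsection{Goal: Validity and sharpness}

\begin{definition}[Validity and sharpness; SV]
The set $\hat C_\alpha$ is $\tau$-valid if
$\PP(f_0\in\hat C_\alpha)\ge1-\alpha-\tau$. It is $(\delta',\tau)$-sharp if
$\PP\{f_0\in\delta'\hat f+(1-\delta')\hat C_\alpha\}\le1-\alpha+\tau$.
\end{definition}

\subsection{Assumptions: Spectral decay and smoothness}

The following are the hypotheses of Theorem~1 of SV. Write $\nu_s=\nu_s(T)$,
and let $e_s$ be corresponding eigenvectors, orthonormal in $H$.

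\begin{assumption}[Spectral decay]\label{a:decay}
Either $\nu_s\asymp s^{-\beta}$ with $\beta>1$ (polynomial decay), or
$\nu_s\asymp\exp(-\alpha_0s^\gamma)$ with $\alpha_0>0$ and $\gamma\in(0,1)$
(exponential decay).
\end{assumption}

\begin{assumption}[Source condition]\label{a:source}
For some $r\in(1,3]$ we have $f_0\in H^r$, that is, $f_0=T^{(r-1)/2}h_0$ with
$h_0\in H$.
\end{assumption}

\section{Confidence sets without couplings}\label{sec:main}

Three numbers govern the analysis: an effective sample size, an effective
dimension, and a scaled bias,
\[
N=n\lambda,\qquad D=\lambda\tr(TT_\lambda^{-2}),\qquad
B=N^{1/2}\|f_\lambda-f_0\| .
\]

\subsection{Main result: Coverage and size}

\begin{theorem}[Valid, sharp, and nearly minimax sets]\label{thm:main}
Suppose Assumptions~\ref{a:decay} and~\ref{a:source} hold.
\begin{enumerate}[label=(\alph*)]
\item Under polynomial decay, let $0<\epsilon<\beta^2(r-1)/(\beta+1)$,
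$\lambda\asymp n^{-(\beta+\epsilon)/(r\beta+1)}$, and $\delta=1/\log n$. For
large $n$, the set $\hat C_\alpha$ is $0$-valid and $(2/\log n,0)$-sharp. Its
radius is $O_p(n^{-\rho+\epsilon})$, where $\rho=\beta(r-1)/\{2(r\beta+1)\}$.

\item Under exponential decay, let $0<\epsilon<r-1$,
$\lambda\asymp n^{-(1+\epsilon)/r}$, and $\delta=0$. Put
$\theta=1-(1+\epsilon)/r$. Then $B^2\lesssim n^{-\epsilon}$, and for every
$\xi\in(0,\theta)$,
\begin{equation}\label{eq:main}
B^2/L-Cn^{-\xi}\;\le\;1-\alpha-\PP(f_0\in\hat C_\alpha)\;\le\;CB^2+Cn^{-\xi}.
\end{equation}
Hence $\hat C_\alpha$ is $O(n^{-\xi}+n^{-\epsilon})$-valid and
$\{0,O(n^{-\xi})\}$-sharp, and its coverage tends to $1-\alpha$. Its radius is
$O_p(n^{-\rho+\epsilon})$, where $\rho=(r-1)/(2r)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with SV]
Part (a) contains their part (a), with their tolerance $O(n^{-\xi})$ improved
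to zero. Their part (b) asserts tolerance $O(n^{-\xi})$ for all
$\xi\in(0,\theta)$. We obtain this for sharpness in all cases, and for validity
when $\xi\le\epsilon$. The latter is no restriction if
$\epsilon\ge(r-1)/(r+1)$. By the next corollary, the validity claim is false
for every remaining pair $(\epsilon,\xi)$. For comparison, inserting the rates
of their Table~1 into their Proposition~2 gives a tolerance no better than
$n^{-\epsilon/2}+n^{-\theta/4}$, up to logarithms.
\end{remark}

\begin{corollary}[The bias term is necessary]\label{cor:bias}
In the setting of Theorem~\ref{thm:main}(b), let
$f_0=\sum_ss^{-1}\nu_s^{(r-1)/2}e_s\in H^r$. If $\epsilon<\xi<\theta$, then
$\hat C_\alpha$ is not $O(n^{-\xi})$-valid.
\end{corollary}

A concrete instance has $k(x,x')=1\{x=x'\}$ on the positive integers,
$\nu_s=\PP(X=s)\propto e^{-\sqrt s}$, and an independent random sign for $\ep$.

\subsection{This work: Conditioning on the regressors}

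From now on, $\lambda$ is as in Theorem~\ref{thm:main}. Define the following
functions of $X_1,\ldots,X_n$:
\[
v_i=\sqrt{\lambda/n}\,\hat T_\lambda^{-1}k_{X_i},\quad
b=-\sqrt N\lambda\hat T_\lambda^{-1}f_0,\quad
\sigma_i^2=\E(\ep_i^2|X_i),\quad
\Sigma=\sum_i\sigma_i^2\,v_i\otimes v_i^* .
\]
Substituting $Y_i=\bk{f_0}{k_{X_i}}+\ep_i$ in $\hat f$ gives the first of two
exact identities; the second is the definition of $\mathfrak B$:
\[
W:=\sqrt N(\hat f-f_0)=b+\sum_i\ep_iv_i,\qquad
\sqrt\lambda\,\mathfrak B=\sum_i(g_i-\bar g)\hat\ep_iv_i .
\]
Given the data, $\sqrt\lambda\,\mathfrak B$ is centered Gaussian with covariance
\[
\hat\Sigma=\sum_i\hat\ep_i^2\,v_i\otimes v_i^*-\frac1n\,z\otimes z^*,\qquad
z=\sum_i\hat\ep_iv_i .
\]
Let $Z_\Gamma$ be centered Gaussian with covariance $\Gamma$, and let
$q(\Gamma)$ be the $(1-\alpha)$-quantile of $\|Z_\Gamma\|^2$. The radius of
$\hat C_\alpha$ is then $(1+\delta)\{q(\hat\Sigma)/N\}^{1/2}$, and
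\begin{equation}\label{eq:cover}
f_0\in\hat C_\alpha\iff\|W\|^2\le(1+\delta)^2q(\hat\Sigma).
\end{equation}
Three lemmas, proved in Appendix~\ref{app:weights}, describe these objects.

\begin{lemma}[Spectrum]\label{lem:spectrum}
Let $m=\#\{s:2\lambda\le\nu_s\le C_0\lambda\}$, for a large enough constant
$C_0$. Under polynomial decay, $m\asymp D\asymp\lambda^{-1/\beta}$. Under
exponential decay, $m\to\infty$ and $m\lesssim D\le L$. In both cases,
\[
B^2\lesssim n\lambda^r,\qquad B^2/D+D/N\lesssim n^{-c},\qquad
D/N\lesssim n^{-2\rho+\epsilon}.
\]
\end{lemma}

\begin{lemma}[Weights]\label{lem:weights}
There is an event $\mathcal E$, determined by the regressors, such that
$\PP(\mathcal E^c)\lesssim D/N$ and, on $\mathcal E$,
\[
\max_i\|v_i\|^2\lesssim\frac1N,\quad \sum_i\|v_i\|^2\lesssim D,\quad
\|b\|\asymp B,\quad \|\Sigma\|_\op\lesssim1,\quad \nu_m(\Sigma)\gtrsim1 .
\]
\end{lemma}

\paragraph{Convention.} Apart from the proof of Lemma~\ref{lem:weights}, we
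condition on regressors in $\mathcal E$ unless we say otherwise. All bounds and
$o(1)$ terms are uniform over such regressors. The $\ep_i$ are then
independent, centered, and bounded, with variances $\sigma_i^2\asymp1$.
Covariances act on the finite dimensional span of $b,v_1,\ldots,v_n$.

\begin{lemma}[Bootstrap covariance]\label{lem:cov}
Put $A=\hat\Sigma-\Sigma$ and $\zeta=\sqrt{D/N}\log n$. Let $\Lambda$ be a
self-adjoint operator determined by the regressors, with
$\|\Lambda\|_\op\lesssim1$, and put $a_i=\bk{v_i}{\Lambda v_i}$. With
probability $1-O(1/n)$,
\[
|\tr A|+\|A\|_\HS\lesssim D\zeta,\qquad
\tr(\Lambda A)=\sum_ia_i(\ep_i^2-\sigma_i^2)+O(D\zeta^2).
\]
\end{lemma}

\subsection{Polynomial decay: Two moments suffice}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a), and of the radius in (b)]
The variable $\|Z_\Gamma\|^2$ has mean $\tr\Gamma$ and variance
$2\|\Gamma\|_\HS^2$, so Chebyshev's inequality gives
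$|q(\Gamma)-\tr\Gamma|\lesssim\|\Gamma\|_\HS$. By Lemma~\ref{lem:weights},
$\|\Sigma\|_\HS^2\lesssim\tr\Sigma\lesssim D$. Lemma~\ref{lem:cov} therefore
yields
\begin{equation}\label{eq:crit}
q(\hat\Sigma)=\tr\Sigma+O_p(\sqrt D+D\zeta).
\end{equation}
Since $\zeta\lesssim n^{-c}$, the radius is
$O_p(\sqrt{D/N})=O_p(n^{-\rho+\epsilon})$ under either decay.

Next, $\|W-b\|^2$ has mean $\tr\Sigma$ and variance
\[
\sum_i\var(\ep_i^2)\|v_i\|^4+2\sum_{i\ne j}\sigma_i^2\sigma_j^2\bk{v_i}{v_j}^2
\lesssim\|\Sigma\|_\HS^2\lesssim D .
\]
Under polynomial decay, $\tr\Sigma\gtrsim m\asymp D\gtrsim n^c$ and
$\|b\|^2/D\lesssim n^{-c}$. Chebyshev's inequality and \eqref{eq:crit} now give
\[
\|W\|\big/q(\hat\Sigma)^{1/2}=1+O_p(n^{-c})=1+o_p(\delta).
\]
These bounds also hold unconditionally, because $\PP(\mathcal E)\to1$. By
\eqref{eq:cover}, the coverage of $\hat C_\alpha$ tends to one. Since
$(1-2\delta)(1+\delta)\le1-\delta$, the coverage of
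$2\delta\hat f+(1-2\delta)\hat C_\alpha$ tends to zero. For large $n$, the
first is above $1-\alpha$ and the second is below it.
\end{proof}

\subsection{Exponential decay: A single quadratic polynomial}

Now assume exponential decay, so that $N\asymp n^\theta$, $D\le L$, and
$\|b\|\le1$. Write $Z=Z_\Sigma$ and $q=q(\Sigma)$. The first proposition
describes how a Gaussian ball responds to a shift and to a change of
covariance. The second replaces the residuals by Gaussians. They are proved in
Appendices~\ref{app:gauss} and~\ref{app:quad}.

\begin{proposition}[Gaussian balls]\label{prop:gauss}
Under exponential decay, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $|\E e^{\ii t\|Z+b\|^2}|\le(1+t^2)^{-cm}$ for all $t$. In particular,
$\|Z+b\|^2$ has a density bounded by $C$.
\item $\PP(\|Z+b\|^2\le q)=1-\alpha-\{1+o(1)\}\,p\|b\|^2$, where
$1/L\le p\le1$.
\item There is a self-adjoint $\Lambda$, determined by $\Sigma$, with
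$\|\Lambda\|_\op\lesssim1$, such that
\[
|q(\Sigma+A)-q-\tr(\Lambda A)|\le\|A\|_\HS^2
\quad\text{whenever }\Sigma+A\succeq0\text{ and }\|A\|_\HS\le1 .
\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Quadratic polynomials]\label{prop:quad}
Under exponential decay, fix numbers $|a_i|\lesssim\|v_i\|^2$ and let
$Q(x)=\|b+\sum_ix_iv_i\|^2-\sum_ia_i(x_i^2-\sigma_i^2)$ for $x\in\R^n$. For
every fixed $\eta\in(0,1/3)$,
\[
\sup_{y\in\R}\big|\PP\{Q(\ep)\le y\}-\PP(\|Z+b\|^2\le y)\big|
\lesssim N^{7\eta}\big(N^{-1}+\|b\|N^{-1/2}\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Lemma~\ref{lem:spectrum} gives $B^2\lesssim n\lambda^r\asymp n^{-\epsilon}$, so
only \eqref{eq:main} remains. Apply Lemma~\ref{lem:cov} with the operator
$\Lambda$ of Proposition~\ref{prop:gauss}(iii). With probability $1-O(1/n)$,
\[
q(\hat\Sigma)=q+\sum_ia_i(\ep_i^2-\sigma_i^2)+O(L/N).
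\]
When this holds, the coverage event \eqref{eq:cover} lies between the two
events $\{Q(\ep)\le q\pm L/N\}$. By Propositions~\ref{prop:quad}
and~\ref{prop:gauss}(i)--(ii), the conditional coverage is therefore
\[
1-\alpha-\{1+o(1)\}\,p\|b\|^2+O\big(N^{7\eta-1}+N^{7\eta-1/2}\|b\|\big).
\]
Now $N^{7\eta-1/2}\|b\|\le N^{-\eta}\|b\|^2+N^{15\eta-1}$ and $N^{-\eta}=o(p)$.
For small enough $\eta$, the conditional coverage is thus
$1-\alpha-\{1+o(1)\}\,p\|b\|^2+O(n^{-\xi})$. Average over the regressors, using
$\|b\|\asymp B$ and $1/L\le p\le1$ on $\mathcal E$, and
$\PP(\mathcal E^c)\le L/N$. This gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bias}]
Since $m\ge1$, some index $s$ has $\nu_s\asymp\lambda$, and exponential decay
forces $s\le L$. That coordinate alone gives
$B^2\ge N\lambda^2(\nu_s+\lambda)^{-2}s^{-2}\nu_s^{r-1}\ge n^{-\epsilon}/L$. By
\eqref{eq:main}, coverage is at most $1-\alpha-n^{-\epsilon}/L+Cn^{-\xi}$. As
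$\epsilon<\xi$, the shortfall is not $O(n^{-\xi})$.
\end{proof}

\section{Discussion: Scope of the argument}\label{sec:discussion}

Polynomial decay, the harder case for the method of SV, requires no Gaussian
approximation. The proof also shows that the factor $1+1/\log n$ drives
coverage to one in that case. Sharpness there describes the radius of the ball,
and does not imply nominal coverage. Under exponential decay, the choice of
$\epsilon$ involves a real tradeoff, since a radius closer to the minimax rate
permits a larger loss of coverage.

Because $\sup_x|f(x)|\le\kappa\|f\|$, our validity statements pass to the fixed
width uniform bands of SV. Their couplings also serve purposes beyond their
Theorem~1, including general functionals and mis-specified models. We do not
treat those extensions.

\appendix
\numberwithin{lemma}{section}

\section{Weights and bootstrap covariance}\label{app:weights}

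\paragraph{Overview.} We prove Lemmas~\ref{lem:spectrum}--\ref{lem:cov}, along
with the one exponential tail bound used in this paper.

\begin{proof}[Proof of Lemma~\ref{lem:spectrum}]
Each term of $D=\sum_s\lambda\nu_s/(\nu_s+\lambda)^2$ is at most
$\min(1,\nu_s/\lambda)$. Summing gives $D\lesssim\lambda^{-1/\beta}$ or
$D\lesssim\log^{1/\gamma}(1/\lambda)$ in the two cases. Each index counted by
$m$ contributes at least $c$, so $m\lesssim D$. For suitable $C_1$ and $C_0$,
the count $m$ includes every $s$ for which $s^{-\beta}$, respectively
$\exp(-\alpha_0s^\gamma)$, lies in $[C_1\lambda,2C_1\lambda]$. These $s$ fill
an interval whose length has order $\lambda^{-1/\beta}$, respectively
$\log^{1/\gamma-1}(1/\lambda)\to\infty$.

Since $f_0-f_\lambda=\lambda T_\lambda^{-1}T^{(r-1)/2}h_0$ and
$\lambda\nu^u/(\nu+\lambda)\le\lambda^u$ for $u\in[0,1]$, we have
$B^2\lesssim n\lambda^r$. Now substitute for $\lambda$. Polynomial decay gives
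$B^2/D\lesssim n^{-\epsilon/\beta}$ and
$D/N\asymp n^{-2\rho+\epsilon(\beta+1)/\{\beta(r\beta+1)\}}$. Exponential decay
gives $B^2/D\lesssim n^{-\epsilon}$ and $D/N\le Ln^{-2\rho+\epsilon/r}$. In
each case the exponent for $D/N$ is below $-2\rho+\epsilon$, and it is negative
for the stated range of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Put $P=T_\lambda^{-1}(\hat T-T)$ and
$V=(\lambda/n)\sum_i\|T_\lambda^{-1}k_{X_i}\|^2$. Then
\[
\E\|P\|_\HS^2\le n^{-1}\E\big(\|T_\lambda^{-1}k_X\|^2\|k_X\|^2\big)
\le\kappa^2D/N .
\]
The variable $V$ has mean $D$ and independent summands in $[0,\kappa^2/N]$, so
$\var V\le\kappa^2D/N$. By Chebyshev's inequality,
$\mathcal E=\{\|P\|_\op\le1/2,\ V\le D+1\}$ fails with probability at most
$5\kappa^2D/N$.

The bound $\|v_i\|^2\le\kappa^2/N$ always holds. On $\mathcal E$ we have
$\hat T_\lambda^{-1}=(I+P)^{-1}T_\lambda^{-1}$, so
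$\|\hat T_\lambda^{-1}u\|\asymp\|T_\lambda^{-1}u\|$ for all $u$. This gives
$\sum_i\|v_i\|^2\lesssim V\lesssim D$ and $\|b\|\asymp B$.

The self-adjoint operator $T_\lambda^{-1/2}(\hat T-T)T_\lambda^{-1/2}$ is
similar to $P$, so its norm is at most $1/2$. Hence
$\frac12T_\lambda\preceq\hat T_\lambda\preceq\frac32T_\lambda$, and the
min--max principle gives $|\nu_s(\hat T)-\nu_s|\le(\nu_s+\lambda)/2$. Thus
$\nu_s(\hat T)\asymp\lambda$ for each index counted by $m$. Finally, $\Sigma$
lies between $\underline\sigma^2$ and $\bar\sigma^2$ times
$\sum_iv_i\otimes v_i^*=\lambda\hat T\hat T_\lambda^{-2}$. All eigenvalues of
this last operator are at most $1/4$, and at least $m$ of them exceed $c$.
\end{proof}

\begin{lemma}[Weighted sums]\label{lem:tail}
Let $x_1,\ldots,x_n$ be independent, with $\E e^{tx_i}\le e^{Ct^2}$ for all
real $t$. Let $S=\sum_ix_iu_i$, where the $u_i$ are fixed vectors in a Hilbert
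space, and put $V=\sum_i\|u_i\|^2$. Then $\E\|S\|^l\lesssim V^{l/2}$ for each
fixed $l\ge1$, and $\PP(\|S\|>\sqrt V\log n)\le n^{-2}$.
\end{lemma}

The hypothesis holds for centered Gaussians of bounded variance and, by
Hoeffding's lemma, for bounded centered variables.

\begin{proof}
Assume $V>0$, and take coordinates in an orthonormal basis of the span of the
$u_i$. Put $V_j=\sum_iu_{ij}^2$ and $y_j=S_j/\sqrt{V_j}$. Then
$\E e^{ty_j}\le e^{Ct^2}$, so for small $c$ we have
$\E e^{cy_j^2}=\E e^{\sqrt{2c}\,gy_j}\le\E e^{2cCg^2}\le2$. Since $\|S\|^2/V$
is a convex combination of the $y_j^2$, Jensen's inequality gives
$\E e^{c\|S\|^2/V}\le2$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Put $d_i=\bk{\hat f-f_0}{k_{X_i}}$, so that $\hat\ep_i=\ep_i-d_i$. Then
$z=W-b-\hat T_\lambda^{-1}\hat TW$ and
\[
A=\sum_i(\ep_i^2-\sigma_i^2)\,v_i\otimes v_i^*
+\sum_i(d_i^2-2\ep_id_i)\,v_i\otimes v_i^*-\frac1n\,z\otimes z^* .
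\]
We apply Lemma~\ref{lem:tail} four times, noting that
$\sum_i\|v_i\|^4\lesssim D/N$. With probability $1-O(1/n)$, we have
$\|W\|\lesssim\sqrt D\log n$; the first sum above has trace $O(\zeta)$ and
Hilbert--Schmidt norm $O(\zeta)$; and $\|\sum_ia_i\ep_ik_{X_i}\|\lesssim\zeta$.

On this event $\|\hat f-f_0\|\lesssim\zeta$, $\max_i|d_i|\lesssim\zeta$, and
$\|z\|^2/n\lesssim\zeta^2$. The last two terms of $A$ thus have trace norm
$O(D\zeta)$, which proves the first claim. Their contribution to
$\tr(\Lambda A)$ is
\[
\sum_ia_id_i^2-2\Big\langle\sum_ia_i\ep_ik_{X_i},\,\hat f-f_0\Big\rangle
-\frac1n\bk{z}{\Lambda z}=O(D\zeta^2).\qedhere
\]
\end{proof}

\section{Gaussian balls}\label{app:gauss}

\paragraph{Notation.} For a covariance $\Gamma$ with eigenvalues $\mu_j$, put
$R_\Gamma=(I-2\ii t\Gamma)^{-1}$. Then $\|R_\Gamma\|_\op\le1$ and
$R_\Gamma-I=2\ii t\Gamma R_\Gamma$. A Gaussian integral in each eigendirection
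gives
\begin{equation}\label{eq:cf}
\E e^{\ii t\|Z_\Gamma+b\|^2}=\phi_\Gamma(t)\,e^{\ii t\bk{b}{R_\Gamma b}},\qquad
\phi_\Gamma(t)=\prod_j(1-2\ii t\mu_j)^{-1/2},
\end{equation}
where $\ii t\bk{b}{R_\Gamma b}$ has nonpositive real part. For distribution
functions $F_0,F_1$ with finite means and integrable characteristic functions
$\psi_0,\psi_1$, Fourier inversion reads
\begin{equation}\label{eq:inv}
F_1(y)-F_0(y)=-\frac1{2\pi}\int e^{-\ii ty}\,
\frac{\psi_1(t)-\psi_0(t)}{\ii t}\,dt .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Let $\omega^2=2\|\Sigma\|_\HS^2$, the variance of $\|Z\|^2$. By
Lemma~\ref{lem:weights}, $m\lesssim\omega^2\le L$, so $\omega\to\infty$.
\begin{enumerate}
\item Decay. If $\Gamma\succeq0$ and $\|\Gamma-\Sigma\|_\HS\le1$, then
$\mu_j\le C$ and $\sum_j\mu_j^2\asymp\omega^2$. Two applications of Bernoulli's
inequality give
\begin{equation}\label{eq:decay}
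|\phi_\Gamma(t)|=\prod_j(1+4t^2\mu_j^2)^{-1/4}
\le(1+t^2)^{-c\omega^2}\le(1+c\omega^2t^2/3)^{-3}.
\end{equation}
With \eqref{eq:cf}, this proves (i). For $0\le l\le3$, the integral of $|t|^l$
against the last bound is $O(\omega^{-l-1})$.

\item Shift. Let $p$ be the density of $\|Z\|^2$ at $q$. The variable
$(\|Z\|^2-\tr\Sigma)/\omega$ has the law of
$\sum_j\nu_j(\Sigma)(g_j^2-1)/\omega$. It has unit variance and coefficients
$O(1/\omega)$, so it is asymptotically standard normal by Lyapunov's theorem.
By \eqref{eq:decay} and dominated convergence of the characteristic functions,
its density converges uniformly. Its $(1-\alpha)$-quantile also converges. This
holds along every sequence of regressors in $\mathcal E$, so
$p\asymp1/\omega$.

By \eqref{eq:cf}, the characteristic functions of $\|Z+b\|^2$ and $\|Z\|^2$
differ by $\ii t\|b\|^2\phi_\Sigma(t)\{1+O(|t|)\}$. By \eqref{eq:inv}, their
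distribution functions at $q$ differ by $-\|b\|^2\{p+O(\omega^{-2})\}$. This
proves (ii).

\item Covariance. For $u\in[0,1]$ and $|h|\lesssim\|A\|_\HS$, let $\psi_u$ be
the characteristic function of $\|Z_{\Sigma+uA}\|^2-u(\tr A+h)$. With
$R=R_{\Sigma+uA}$,
\[
\partial_u\log\psi_u=\ii t\,[\tr\{(R-I)A\}-h],\qquad
\partial_u^2\log\psi_u=-2t^2\tr(RARA).
\]
Since $\|R-I\|_\HS\lesssim\omega|t|$, we get
$|\partial_u^2\psi_u|\lesssim t^2(1+\omega^2t^2)\|A\|_\HS^2|\psi_u|$. Taylor's
formula in $u$, with \eqref{eq:inv} and \eqref{eq:decay}, gives
\[
\PP(\|Z_{\Sigma+A}\|^2\le q+\tr A+h)
=1-\alpha+p\{h-\tr(MA)\}+O(\omega^{-2}\|A\|_\HS^2),
\]
where $M=(2\pi p)^{-1}\int e^{-\ii tq}\phi_\Sigma(t)(R_\Sigma-I)\,dt$. The
integrand is symmetric and is conjugated by $t\mapsto-t$, so $M$ is real and
symmetric. Also $\|M\|_\HS\lesssim\omega\cdot\omega\cdot\omega^{-2}=1$.

For $A\ne0$, take $h=\tr(MA)\pm\|A\|_\HS^2$. Because $\omega^{-2}=o(p)$, the
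two resulting probabilities lie strictly on opposite sides of $1-\alpha$. This
proves (iii) with $\Lambda=I+M$.\qedhere
\end{enumerate}
\end{proof}

\section{Quadratic polynomials}\label{app:quad}

\paragraph{Overview.} We work in the setting of Proposition~\ref{prop:quad}. At
low frequencies we replace the residuals by random signs, which removes the
$a_i$ and nearly cancels the third order terms. At high frequencies we show
that the characteristic function is negligible.

\begin{lemma}[Low frequencies]\label{lem:low}
With $K=L|t|(1+|t|)^5$, for all real $t$,
\[
\big|\E e^{\ii tQ(\ep)}-\E e^{\ii t\|Z+b\|^2}\big|
\le K\big(N^{-1}+\|b\|N^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $x'$ have independent coordinates equal to $\pm\sigma_i$ with equal
probabilities. Then $Q(x')$ does not depend on the $a_i$. It is therefore
enough to bound $\E e^{\ii tQ(x)}-\E e^{\ii tQ(x')}$ in two cases: $x=\ep$ with
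the given $a_i$, and $x=(\sigma_ig_i)$ with all $a_i=0$. One argument covers
both.
\begin{enumerate}
\item Derivatives. Put $v_0=b$ and $a_0=0$. Let $F(x_0,x)$ be $e^{\ii tQ(x)}$
with $b$ replaced by $x_0v_0$, where $x_0\in[0,1]$, and write
$S=\sum_{i\ge0}x_iv_i$. The quadratic in the exponent has first derivatives
$2\bk{S}{v_i}-2a_ix_i$ and second derivatives $O(\|v_i\|\|v_j\|)$. By the chain
rule, for $1\le l\le6$,
\[
|\partial_{i_1}\cdots\partial_{i_l}F|\lesssim|t|(1+|t|)^5
\big(1+\|S\|+|x_{i_1}|+\cdots+|x_{i_l}|\big)^6\,
\|v_{i_1}\|\cdots\|v_{i_l}\| .
\]
In the integral Taylor remainders below, $x_1,\ldots,x_n$ are independent and
each is distributed as a multiple, by a number in $[0,1]$, of a coordinate of
$x$ or $x'$. By Lemma~\ref{lem:tail}, each fixed moment of the term in large
parentheses is then at most $L$. So each such derivative, also when multiplied
by a fixed monomial in the coordinates, has expected modulus at most
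$K\|v_{i_1}\|\cdots\|v_{i_l}\|$.

\item Replacement. For $1\le j\le n$, let $E_j$ and $E_j'$ integrate coordinate
$j$ against the laws of $x_j$ and $x_j'$. The difference $\Delta_j=E_j-E_j'$
annihilates polynomials of degree at most two in that coordinate. Telescoping
twice gives
\[
\prod_lE_l-\prod_lE_l'=\sum_j\Delta_j\prod_{l\ne j}E_l'
+\sum_{i<j}\Delta_i\Delta_j\prod_{l<i}E_l\prod_{l>i,\ l\ne j}E_l' .
\]
Apply this identity to $F(1,\cdot)$. In a term of the double sum, expand to
second order about zero in coordinate $i$, and then in coordinate $j$. Only the
remainder involving $\partial_i^3\partial_j^3F$ survives, so the term is at
most $K\|v_i\|^3\|v_j\|^3$ in modulus.

\item Parity. For the single sum, put $G(x_0,x_j)=\prod_{l\ne j}E_l'F$. Since
$F(0,-x)=F(0,x)$ and $x'$ is symmetric, $G(0,\cdot)$ is even. Hence
$\partial_j^3G(0,0)=0$, and integrating $\partial_0\partial_j^3G(x_0,0)$ over
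$[0,1]$ gives $|\partial_j^3G(1,0)|\le K\|b\|\|v_j\|^3$. Expanding
$G(1,\cdot)$ to third order now yields
$|\Delta_jG(1,\cdot)|\le K(\|b\|\|v_j\|^3+\|v_j\|^4)$.
\end{enumerate}
Sum these bounds, using $\sum_{j\ge1}\|v_j\|^3\le LN^{-1/2}$ and
$\sum_{j\ge1}\|v_j\|^4\le L/N$.
\end{proof}

\begin{lemma}[High frequencies]\label{lem:high}
If $2N^\eta\le|t|\le N^{1-2\eta}$, then $|\E e^{\ii tQ(\ep)}|\lesssim1/n$.
\end{lemma}

\begin{proof}
Put $w=N^\eta/|t|$, which lies in $[N^{3\eta-1},1/2]$.
\begin{enumerate}
\item Two blocks. Independently assign each index to $J_1$ with probability
$w$, to $J_2$ with probability $w$, and otherwise to neither. Let
$\Sigma_j=\sum_{i\in J_j}\sigma_i^2v_i\otimes v_i^*$. Over this assignment,
\[
\E\|\Sigma_j/w-\Sigma\|_\HS^2\le w^{-1}\sum_i\sigma_i^4\|v_i\|^4
\le LN^{-3\eta},\qquad \E\sum_{i\in J_j}\|v_i\|^2\le Lw .
\]
By Markov's inequality, we may fix disjoint $J_1,J_2$ such that, for $j=1,2$,
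\begin{equation}\label{eq:blocks}
\|\Sigma_j/w-\Sigma\|_\op=o(1),\qquad
t^2\sum_{i\in J_j}\|v_i\|^2\le Lt^2w\le LN^{1-\eta}.
\end{equation}
Let $S_j=\sum_{i\in J_j}\ep_iv_i$ and $\chi_j(u)=\E e^{\ii\bk{u}{S_j}}$. For
$|y|\le1/\bar\sigma$, Taylor's formula gives
$|\E e^{\ii y\ep_i}|\le1-\sigma_i^2y^2/3$. Since
$\|v_i\|\lesssim N^{-1/2}$, it follows that
\begin{equation}\label{eq:chi}
|\chi_j(u)|\le e^{-\bk{u}{\Sigma_ju}/8}\quad\text{whenever }\|u\|\le c\sqrt N .
\end{equation}

\item Symmetrization. Hold fixed the residuals outside $J_1\cup J_2$. Then
$Q(\ep)=2\bk{S_1}{S_2}+Q_1+Q_2$, where $Q_j$ depends only on block $j$. Write
$\E_j$ for expectation over block $j$, and let $\tilde S$ be the difference of
two independent copies of $S_2$. The Cauchy--Schwarz inequality, followed by
expansion of the square, gives
\[
\big|\E_1\E_2e^{\ii tQ(\ep)}\big|^2
\le\E_1\big|\E_2e^{\ii t(2\bk{S_1}{S_2}+Q_2)}\big|^2
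\le\E|\chi_1(2t\tilde S)| .
\]
The right side does not involve the fixed residuals, so it also bounds
$|\E e^{\ii tQ(\ep)}|^2$.

\item Gaussian integration. Let $Z_1=\sum_{i\in J_1}\sigma_ig_iv_i$. By
\eqref{eq:blocks} and Lemma~\ref{lem:tail}, the vectors $2t\tilde S$ and $tZ_1$
have norm at most $c\sqrt N$ except with probability $n^{-2}$ each. Apply
\eqref{eq:chi} to each in turn:
\begin{align*}
\E|\chi_1(2t\tilde S)|
&\le\E e^{-t^2\bk{\tilde S}{\Sigma_1\tilde S}/2}+n^{-2}
=\E|\chi_2(tZ_1)|^2+n^{-2}\\
&\le\E e^{-t^2\bk{Z_1}{\Sigma_2Z_1}/4}+2n^{-2}
=\det\big(I+\tfrac12t^2\Sigma_1^{1/2}\Sigma_2\Sigma_1^{1/2}\big)^{-1/2}
+2n^{-2}.
\end{align*}
The first equality holds because both expectations equal
$\E e^{\ii t\bk{Z_1}{\tilde S}}$. By \eqref{eq:blocks},
$w^{-2}\Sigma_1^{1/2}\Sigma_2\Sigma_1^{1/2}=(\Sigma_1/w)^2+o(1)=\Sigma^2+o(1)$
in operator norm, so this operator has at least $m$ eigenvalues above $c$. As
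$t^2w^2=N^{2\eta}$, the determinant term is at most $(1+cN^{2\eta})^{-m/2}$.
This is below $n^{-2}$, because $m\to\infty$ and $N\asymp n^\theta$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
Let $F_0,F_1$ be distribution functions with finite means and characteristic
functions $\psi_0,\psi_1$, and suppose $F_0$ has a bounded density. Esseen's
smoothing inequality \citep[Section~XVI.3]{Feller} states that, for every
$U>0$,
\[
\sup_y|F_1(y)-F_0(y)|\le\frac1\pi\int_{-U}^U
\frac{|\psi_1(t)-\psi_0(t)|}{|t|}\,dt+\frac{24\sup_yF_0'(y)}{\pi U}.
\]
Apply it with $F_0$ the law of $\|Z+b\|^2$, $F_1$ the law of $Q(\ep)$, and
$U=N^{1-2\eta}$. By Lemma~\ref{lem:low}, the range $|t|\le2N^\eta$ contributes
at most $LN^{6\eta}(N^{-1}+\|b\|N^{-1/2})$. On the rest of the range, both
characteristic functions are $O(1/n)$, by Lemma~\ref{lem:high} and
Proposition~\ref{prop:gauss}(i). That part contributes $O(n^{-1}\log n)$. The
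last term is $O(N^{2\eta-1})$, again by Proposition~\ref{prop:gauss}(i). Adding
the three contributions proves the claim.
\end{proof}

\end{document}
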